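\documentclass[nointlimits,11pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}
\usepackage[a4paper,total={16cm,23cm},top=3cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^n}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\Ext}{\mathcal E}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ac}{\overset{*}{\hookrightarrow}}
\renewcommand{\d}{{\fam0 d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\numberwithin{equation}{section}

\begin{document}

\title[Noncompact Sobolev embeddings and decay of Bernstein numbers]{Enlarged targets of noncompact Sobolev embeddings and decay of Bernstein numbers}
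\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lang, Mihula and Pick asked whether the optimal rearrangement-invariant target of a Sobolev space $W^mX$, or even the corresponding Marcinkiewicz space, can be enlarged to a space with an essentially smaller fundamental function without making the embedding compact. They gave positive answers for particular classes of spaces. We answer both questions for every rearrangement-invariant space $X$ and every $d$-Ahlfors measure with $n-m\le d\le n$. One explicit sequence $D_N$ attached to $X$ decides both. The optimal target can be enlarged if and only if $D_N$ is unbounded, and the Marcinkiewicz space can be enlarged if and only if $D_N$ grows linearly. For $d>n-m$, we prove that the latter happens exactly when the Sobolev embedding into the Marcinkiewicz space is not finitely strictly singular. The proof also gives the exact order of the Bernstein numbers of noncompact Sobolev--Lorentz embeddings and of the Trudinger embedding.
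\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\rn$, $n\geq2$, be a bounded Lipschitz domain and $1\le p<n$. The embedding of $W^{1,p}(\Omega)$ into $L^{\frac{np}{n-p}}(\Omega)$ is not compact, but by the Rellich--Kondrachov theorem any decrease of the target exponent makes it so. In the Lebesgue scale, compactness can therefore be read off the norms of characteristic functions of small sets, that is, off the \emph{fundamental function} of the target. This paper determines how much of this principle survives among all rearrangement-invariant spaces.

We work in the setting of Lang, Mihula and Pick~\cite{LMP}. Let $m\in\N$, $m<n$, $d\in[n-m,n]$, and let $\nu$ be a $d$-Ahlfors measure on $\Ob$, for instance the Lebesgue measure or the surface measure on $\partial\Omega$. For each rearrangement-invariant space $X(\Omega)$, there is a smallest rearrangement-invariant space $Y_X(\Ob,\nu)$ into which $W^mX(\Omega)$ is embedded~\cite{CPS}. Let $\varphi$ be its fundamental function. Then
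\begin{equation*}
\Lambda_\varphi\hookrightarrow Y_X\hookrightarrow M_\varphi,
\end{equation*}
where $\Lambda_\varphi$ and $M_\varphi$ are the Lorentz and the Marcinkiewicz endpoint spaces. An embedding of $W^mX$ into a space $Y\neq L^\infty$ is compact precisely when $Y_X$ is almost-compactly embedded into $Y$ (see \cite{CM} and the earlier papers \cite{KP,Sl15}). A necessary condition for this is
\begin{equation}\label{E:decay}
\lim_{t\to0^+}\frac{\varphi_Y(t)}{\varphi(t)}=0.
\end{equation}
The main finding of \cite{LMP} is that \eqref{E:decay} is not sufficient. That paper poses three questions and settles the first. The other two (Questions~3 and~2 there, respectively) are the following.

\begin{question}\label{q:A}
Does some rearrangement-invariant space $Y\supsetneq Y_X$ satisfy \eqref{E:decay} while the embedding $W^mX(\Omega)\hookrightarrow Y(\Ob,\nu)$ fails to be compact?
\end{question}

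\begin{question}\label{q:B}
Can such a space be found with $Y\supsetneq M_\varphi$?
\end{question}

In \cite{LMP}, Question~\ref{q:A} is answered positively when a suitable auxiliary space is available, in particular for the Lorentz--Zygmund spaces $X=L^{p,q;\alpha}\not\subseteq L^{\frac nm,1}$ with $q>1$. Question~\ref{q:B} is answered positively when $Y_X=M_\varphi$ and $\varphi$ satisfies several regularity conditions. It is also observed there that the answers are negative if $Y_X=\Lambda_\varphi$. For inclusions between rearrangement-invariant spaces, condition \eqref{E:decay} had been studied before by Astashkin~\cite{As} in connection with disjoint strict singularity. Criteria for almost-compact embeddings within the main classes of spaces can be found in \cite{Sl12,AS}.

We give complete answers to both questions. The function $\varphi$ is explicitly determined by $X$, and it induces a partition of $(0,1]$ into intervals $I_0,I_1,\dots$, which play the role of scales (see \eqref{E:phi} and \eqref{E:DN}). Set
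\begin{equation*}
w(s)=s^{\frac mn-1}\varphi(s^{\frac dn})\qquad\text{and}\qquad D_N=\sup_{\#A\le N}\Big\|w\sum_{i\in A}\chi_{I_i}\Big\|_{X'(0,1)}.
\end{equation*}
One always has $1\lesssim D_N\lesssim N$. Apart from two degenerate cases, which are discussed below, Theorems~\ref{T:main} and~\ref{T:fss} say the following.
\begin{itemize}
\item The answer to Question~\ref{q:A} is positive if and only if $D_N\to\infty$. This is equivalent to $w\notin X'$, and also to $Y_X\ne\Lambda_\varphi$.
\item The answer to Question~\ref{q:B} is positive if and only if $D_N\approx N$.
\item If $d>n-m$, the answer to Question~\ref{q:B} is positive if and only if the embedding $W^mX\hookrightarrow M_\varphi$ is not finitely strictly singular. This equivalence fails for $d=n-m$.
\end{itemize}
We also describe all the fundamental functions that a space sought in Question~\ref{q:A} can have. The criteria show that the regularity conditions of \cite{LMP} are superfluous. They also show that Question~\ref{q:B} has a negative answer for every Orlicz space $X$ and for $X=L^{p,q;\alpha}$ with $p>1$ and $q<\infty$, although it has a positive answer for some spaces with absolutely continuous norm.

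The third statement connects the problem with another line of research. An operator is finitely strictly singular if its Bernstein numbers $b_N$ tend to zero. Bourgain and Gromov~\cite{BG} proved that $W^{1,1}\hookrightarrow L^{\frac n{n-1}}$ has this property. With $p^*=\frac{np}{n-mp}$, Lang and Mihula~\cite{LM1} found the exact order of $b_N$ for $W^{m,p}_0\hookrightarrow L^{p^*}$. Chuah, Lang and Yao~\cite{CLY} proved that $W_0^mL^{p,q}\hookrightarrow L^{p^*,r}$ is finitely strictly singular for $p<\frac nm$ and $q<r$, on arbitrary open sets, and their bound on $b_N$ is sharp when $p<q<r<p^*$. In the opposite direction, many embeddings into optimal targets are not even strictly singular~\cite{LM1,LM2}. Our characterization applies to every $X$, including the limiting spaces, for which no dilation invariance is available. Its proof is quantitative, and for the Lebesgue measure it yields (Theorem~\ref{T:bernstein})
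\begin{align}
b_N\big(W^mL^{p,q}(\Omega)\hookrightarrow L^{p^*,r}(\Omega)\big)&\approx N^{-\min\{\frac mn,\frac1q-\frac1r\}},\qquad 1<p<\tfrac nm,\quad 1\le q<r\le\infty,\label{E:lorentz}\\
b_N\big(W^{m,\frac nm}(\Omega)\hookrightarrow \exp L^{\frac n{n-m}}(\Omega)\big)&\approx N^{-\frac mn}.\label{E:trudinger}
\end{align}
The upper bounds come from counting sign changes along an ordering of dyadic cubes. An idea of this kind was used by Lang and Musil~\cite{LMu} for first-order embeddings into continuous functions. Here it has to work on all scales at once, at resolutions that depend on the function. We achieve this by means of Ky Fan's covering theorem.

Let us comment on the restrictions. If $X\subseteq L^{\frac nm,1}$, then $Y_X=L^\infty$. If $X=L^1$ and $d=n-m$, then $Y_X=L^1$. In these two degenerate cases, both answers are known to be negative~\cite{LMP}, and so we exclude them. Like \cite{LMP}, we do not treat measures with $d<n-m$.

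Section~\ref{S:prel} fixes the notation and states the known results that we use. The two questions are answered in Section~\ref{S:enlarge}, and Bernstein numbers are studied in Section~\ref{S:fss}.

\section{Background material}\label{S:prel}

All spaces are real. The constants hidden in $\lesssim$, $\gtrsim$ and $\approx$ may depend on $m,n,\Omega,\nu$ and the spaces involved. They never depend on functions, subspaces, scales or running indices.

We use rearrangement-invariant spaces in the sense of \cite{BS}, where the facts recalled in this paragraph can be found. In particular, their norms have the Fatou property. We denote by $\mu_f$ the distribution function of $f$, by $f^*$ its nonincreasing rearrangement, and we set $f^{**}(t)=\frac1t\int_0^tf^*$. The map $f\mapsto f^{**}$ is subadditive. A rearrangement-invariant space over a finite nonatomic measure space $(R,\mu)$ is determined by one over $(0,1)$ through $\|f\|_{Z(R,\mu)}=\|f^*(\mu(R)\,\cdot)\|_{Z(0,1)}$, and we write $Z$ for both. Dilations are bounded on $Z(0,1)$, and $f^{**}\le g^{**}$ implies $\|f\|_Z\le\|g\|_Z$. A linear operator that is bounded from $L^1$ to $L^1$ and from $L^\infty$ to $L^\infty$ is bounded from $Z$ to $Z$. The associate space is denoted by $Z'$, and $Z''=Z$. The fundamental function $\varphi_Z(t)=\|\chi_{(0,t)}\|_Z$ is nondecreasing and continuous on $(0,1]$, and $\varphi_{Z'}=\overline{\varphi_Z}$, where we write $\overline\psi(t)=t/\psi(t)$. The endpoint spaces are given by the functionals
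\begin{equation*}
\|f\|_{M_\psi}=\sup_{0<t\le1}\psi(t)f^{**}(t),\qquad \|f\|_{\Lambda_\psi}=\int_0^\infty\psi(\mu_f(\lambda))\,\d\lambda,
\end{equation*}
and $\|f\|_{M_\psi}\le\|f\|_Z\le\|f\|_{\Lambda_\psi}$ for $\psi=\varphi_Z$.

We say that $Z$ is \emph{almost-compactly embedded} into $Y$, and write $Z\ac Y$, if
\begin{equation*}
\lim_{\delta\to0^+}\ \sup_{\|g\|_Z\le1}\|g^*\chi_{(0,\delta)}\|_Y=0.
\end{equation*}
With $\ell(t)=\log\frac et$ and $\ell\ell(t)=\log(e\ell(t))$, the Lorentz--Zygmund space $L^{p,q;\alpha,\beta}$ is given by the functional $\|t^{\frac1p-\frac1q}\ell(t)^\alpha\ell\ell(t)^\beta f^*(t)\|_{L^q(0,1)}$. We omit $\beta$ if it is zero. For $p>1$, replacing $f^*$ with $f^{**}$ gives an equivalent functional~\cite{OP}.

A finite Borel measure $\nu$ on $\Ob$ is a \emph{$d$-Ahlfors measure} if $\nu(B(x,a))\lesssim a^d$ for all balls, and there is $x_0\in\Ob$ such that $\nu(B(x_0,a))\gtrsim a^d$ for small $a$, hence for all $a\in(0,2]$. The Sobolev space $W^mX(\Omega)$ is normed by $\sum_{k=0}^m\|\,|\nabla^ku|\,\|_{X(\Omega)}$.

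\emph{Throughout the paper, $\Omega$ is a bounded Lipschitz domain, $m<n$, $d\in[n-m,n]$, $\nu$ is a $d$-Ahlfors measure on $\Ob$, and $X$ is a rearrangement-invariant space such that}
\begin{equation}\label{E:standing}
s^{\frac mn-1}\notin X'(0,1),\qquad\text{and}\qquad X\neq L^1\ \text{ if }d=n-m.
\end{equation}
The first condition means that $X\not\subseteq L^{\frac nm,1}$. After a normalization, we may assume that $\Ob\subseteq(0,1)^n$ and $\nu(\Ob)=1$.

The restriction of smooth functions extends uniquely to a bounded operator $T\colon W^{m,1}(\Omega)\to L^1(\Ob,\nu)$, and all Sobolev embeddings are understood as restrictions of $T$. We usually write $u$ for $Tu$. By \cite[Theorem~4.4]{CPS}, the optimal target $Y_X$ is determined by the rearrangement-invariant norm
\begin{equation}\label{E:optimal}
\|g\|_{Y_X'}=\Big\|s^{\frac mn-1}\int_0^{s^{d/n}}g^*(t)\,\d t\Big\|_{X'}.
\end{equation}
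By \cite[Theorem~4.1]{CM}, for every rearrangement-invariant space $Y\ne L^\infty$,
\begin{equation}\label{E:compact}
W^mX(\Omega)\hookrightarrow Y(\Ob,\nu)\text{ is compact}\qquad\text{if and only if}\qquad Y_X\ac Y.
\end{equation}
It follows from \eqref{E:optimal} and Fubini's theorem that, for $f\geq0$,
\begin{equation}\label{E:H}
\|Hf\|_{Y_X}\le\|f\|_X,\qquad\text{where}\quad Hf(t)=\int_{t^{n/d}}^1f(s)s^{\frac mn-1}\,\d s.
\end{equation}
It also follows from \eqref{E:optimal} that $\varphi=\varphi_{Y_X}$ is given by
\begin{equation}\label{E:phi}
\frac1{\varphi(t)}=\|\zeta_t\|_{X'},\qquad\text{where}\quad\zeta_t(s)=s^{\frac mn-1}\min\{1,s^{\frac dn}/t\}.
\end{equation}
This function satisfies
\begin{equation}\label{E:nondeg}
\varphi(0^+)=\overline\varphi(0^+)=0.
\end{equation}
Indeed, $\varphi(0^+)=0$ by \eqref{E:standing} and the Fatou property. Next, $t\zeta_t\le\delta^{\frac{d+m-n}n}\chi_{(0,\delta)}+t\delta^{\frac mn-1}$, and so $\overline\varphi(0^+)\le\delta^{\frac{d+m-n}n}\varphi_{X'}(\delta)$ for every $\delta\in(0,1)$. The right-hand side tends to $0$ with $\delta$, because $\varphi_{X'}(0^+)=0$ unless $X=L^1$. In particular, $Y_X\ne L^\infty$, so \eqref{E:compact} applies to every $Y\supseteq Y_X$.

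Let $\Ext$ be Stein's extension operator \cite[Chapter~VI, Theorem~5]{St}. It is linear and bounded from $W^{m,p}(\Omega)$ to $W^{m,p}(\rn)$ for all $p\in[1,\infty]$. The $K$-functional of the couple $(W^{m,1},W^{m,\infty})$, on $\Omega$ or on $\rn$, is equivalent to $\sum_{k\le m}\int_0^t|\nabla^ku|^*$ by \cite{DS}. Hence the function $f_u=|\Ext u|+|\nabla^m\Ext u|$, considered on $Q_0=[0,1)^n$, satisfies
\begin{equation}\label{E:ext}
\|f_u^*\|_{X(0,1)}\lesssim\|u\|_{W^mX(\Omega)}.
\end{equation}

The \emph{Bernstein numbers} of a bounded operator $S\colon E\to F$ are
\begin{equation*}
b_N(S)=\sup_{V\subseteq E,\ \dim V=N}\ \ \inf_{u\in V,\ \|u\|_E=1}\|Su\|_F,
\end{equation*}
and $S$ is \emph{finitely strictly singular} if $b_N(S)\to0$. Finally, we need Ky Fan's generalization of the Borsuk--Ulam theorem (\cite{Fan}; see \cite{ST} for this formulation with open sets).

\begin{theorem}[Ky Fan]\label{T:fan}
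Let $\Sph$ be the unit sphere of an $N$-dimensional normed space. Let $\{O_\iota\}$ be a family of relatively open subsets of $\Sph$, indexed by a linearly ordered set, such that $O_\iota\cap(-O_\iota)=\emptyset$ for each $\iota$ and $\bigcup_\iota(O_\iota\cup(-O_\iota))=\Sph$. Then there are $u\in\Sph$ and $\iota_1<\dots<\iota_N$ such that $(-1)^lu\in O_{\iota_l}$ for $l=1,\dots,N$.
\end{theorem}

\section{On enlarging optimal target spaces}\label{S:enlarge}

We first solve the problem for an arbitrary rearrangement-invariant space $Z$ whose fundamental function $\varphi$ satisfies \eqref{E:nondeg}. We use the standard discretization of quasiconcave functions (see, e.g., \cite{GP}). Set $t_0=1$, and let $t_{j+1}$ be the largest number such that
\begin{equation}\label{E:tj}
\varphi(t_{j+1})\le\tfrac12\varphi(t_j)\qquad\text{and}\qquad\overline\varphi(t_{j+1})\le\tfrac12\overline\varphi(t_j).
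\end{equation}
Then $0<t_{j+1}\le t_j/4$, and at least one of the inequalities in \eqref{E:tj} is an equality. For $j\geq0$, set
\begin{equation*}
J_j=(t_{j+1},t_j]\qquad\text{and}\qquad\pi_j(g)=\varphi(t_j)g^{**}(t_j).
\end{equation*}
Each $\pi_j$ is a rearrangement-invariant norm equivalent to that of $L^1$. It is additive on nonnegative nonincreasing functions, and $\pi_j(g)\le\|g\|_Z$.

\begin{lemma}\label{L:disc}
We have $\sup_j\pi_j(g)\le\|g\|_{M_\varphi}\le2\sup_j\pi_j(g)$. Moreover, if $s\in J_i$, then
\begin{equation}\label{E:char}
\pi_j(\chi_{(0,s)})\le2^{1-|i-j|}\varphi(s)\quad\text{for all $j$},\qquad\text{and}\qquad\varphi(s)\le2(\pi_i+\pi_{i+1})(\chi_{(0,s)}).
\end{equation}
\end{lemma}

\begin{proof}
Let $s\in J_i$. If $\varphi(t_{i+1})=\frac12\varphi(t_i)$, then $\varphi(s)g^{**}(s)\le2\pi_{i+1}(g)$. Otherwise $\overline\varphi(s)\geq\frac12\overline\varphi(t_i)$, and so $\varphi(s)g^{**}(s)=\overline\varphi(s)^{-1}\int_0^sg^*\le2\pi_i(g)$. This proves the first assertion and, with $g=\chi_{(0,s)}$, the last one. If $j>i$, then $\pi_j(\chi_{(0,s)})=\varphi(t_j)\le2^{i+1-j}\varphi(s)$. If $j\le i$, then $\pi_j(\chi_{(0,s)})=s/\overline\varphi(t_j)\le2^{j-i}\varphi(s)$.
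\end{proof}

We shall often use the fact that $\sum_{l\in\mathbb Z}2^{1-|l|}=6$. For a finite set $A$ of indices and $N\in\N$, set
\begin{equation*}
\sigma(A)=\sup_{\|g\|_Z\le1}\sum_{j\in A}\pi_j(g)\qquad\text{and}\qquad\Delta_N=\sup_{\#A\le N}\sigma(A).
\end{equation*}
Thus $\sigma(\{j\})=1$ and $1\le\Delta_N\le N$. The sequence $\Delta_N$ measures on how many scales a single function from the unit ball of $Z$ can be large.

\begin{proposition}\label{P:abstract}
Let $Z$ be a rearrangement-invariant space whose fundamental function $\varphi$ satisfies \eqref{E:nondeg}. Let $\mathcal Y$ be the class of all rearrangement-invariant spaces $Y\supseteq Z$ that satisfy \eqref{E:decay} and for which $Z\hookrightarrow Y$ is not almost compact.
\begin{enumerate}[\rm(i)]
\item The class $\mathcal Y$ is nonempty if and only if $\Delta_N\to\infty$, and this holds if and only if $Z\neq\Lambda_\varphi$.
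\item Some $Y\in\mathcal Y$ contains $M_\varphi$ if and only if $\inf_N\Delta_N/N>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $g=g^*$, we sort its level sets by their measure. Set
\begin{equation*}
g_i=\int_{\{\lambda\colon\mu_g(\lambda)\in J_i\}}\chi_{(0,\mu_g(\lambda))}\,\d\lambda\qquad\text{and}\qquad a_i=\int_{\{\lambda\colon\mu_g(\lambda)\in J_i\}}\varphi(\mu_g(\lambda))\,\d\lambda.
\end{equation*}
Then $g=\sum_ig_i$ and $\|g\|_{\Lambda_\varphi}=\sum_ia_i$. Integrating \eqref{E:char}, we get
\begin{equation}\label{E:layers}
\pi_j(g_i)\le2^{1-|i-j|}a_i\qquad\text{and}\qquad a_i\le2(\pi_i+\pi_{i+1})(g).
\end{equation}
Consequently, $\frac14\|g\|_{\Lambda_\varphi}\le\sum_j\pi_j(g)\le6\|g\|_{\Lambda_\varphi}$. Hence the nondecreasing sequence $\Delta_N$ is bounded if and only if $Z=\Lambda_\varphi$.

We now prove that the conditions are necessary. Let $Y$ satisfy \eqref{E:decay}, so that $\varepsilon(\delta)=\sup_{s\le\delta}\varphi_Y(s)/\varphi(s)$ tends to $0$ with $\delta$. Let $g=g^*$ vanish outside $(0,\delta)$ and $\|g\|_Z\le1$. By Minkowski's inequality, $\|g_i\|_Y\le\varepsilon(\delta)a_i$. By \eqref{E:layers}, the sum of any $N$ of the numbers $a_i$ is at most $4\Delta_N$. If $\Delta_N$ is bounded, we obtain $\|g\|_Y\le4\varepsilon(\delta)\sup_N\Delta_N$, and so $Z\ac Y$.

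Assume instead that $Y\supseteq M_\varphi$, with embedding constant $C$, and fix $N$. The set $A=\{i\colon a_i>4\Delta_N/N\}$ has fewer than $N$ elements. By Lemma~\ref{L:disc} and \eqref{E:layers}, we have $\|\sum_{i\notin A}g_i\|_{M_\varphi}\le48\Delta_N/N$. Therefore,
\begin{equation*}
\|g\|_Y\le4\varepsilon(\delta)\Delta_N+48C\frac{\Delta_N}N.
\end{equation*}
Letting $\delta\to0^+$ and then taking the infimum over $N$, we see that $Z\ac Y$ if $\inf_N\Delta_N/N=0$.

Conversely, assume that $\Delta_N\to\infty$, and set $c=\inf_N\Delta_N/N\geq0$. Given $k\in\N$, choose $N$ with $\Delta_N\geq4k$, and then $A$ with $\#A\le N$ and $\sigma(A)\geq\Delta_N/2$. The set $A_k=A\setminus\{0,\dots,k-1\}$ satisfies
\begin{equation}\label{E:Ak}
\sigma(A_k)\geq\tfrac12\Delta_N-k\geq\tfrac14\Delta_N\geq\max\{k,\tfrac c4\#A_k\}.
\end{equation}
Define
\begin{equation}\label{E:Y}
\|g\|_Y=\sup_{k\in\N}\frac1{\sigma(A_k)}\sum_{j\in A_k}\pi_j(g).
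\end{equation}
This is a supremum of rearrangement-invariant norms, and it is dominated by $\|g\|_Z$. Hence it is a rearrangement-invariant norm, and $Z\subseteq Y$. By \eqref{E:char} and \eqref{E:Ak}, for each $K\in\N$ there is a constant $C_K$ such that
\begin{equation*}
\varphi_Y(s)\le\max\{C_Ks,\ 6\varphi(s)/K\}\quad\text{for every $s\in(0,1]$};
\end{equation*}
the two terms account for $k\le K$ and $k>K$, respectively. Since $\overline\varphi(0^+)=0$, this gives \eqref{E:decay}. Next, $\pi_j(g^*\chi_{(0,t_k)})=\pi_j(g)$ for all $j\in A_k$. Thus $\sup_{\|g\|_Z\le1}\|g^*\chi_{(0,t_k)}\|_Y=1$ for every $k$, and so $Y\in\mathcal Y$. Finally, if $c>0$, then \eqref{E:Ak} yields $\|g\|_Y\le\frac4c\|g\|_{M_\varphi}$.
\end{proof}

Suprema of Lorentz norms, such as \eqref{E:Y}, are a familiar source of examples in this area (cf.~\cite{As}). What matters here is that the sets $A_k$ are adapted to $Z$.

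From now on, $Z=Y_X$, so that $\varphi$ is given by \eqref{E:phi}. We set
\begin{equation}\label{E:DN}
I_i=\big(t_{i+1}^{n/d},t_i^{n/d}\big],\qquad w(s)=s^{\frac mn-1}\varphi(s^{\frac dn}),\qquad D_N=\sup_{\#A\le N}\Big\|w\sum_{i\in A}\chi_{I_i}\Big\|_{X'}.
\end{equation}
We can now answer both questions in terms of $X$ alone.

\begin{theorem}\label{T:main}
Let $\Omega\subseteq\rn$ be a bounded Lipschitz domain, let $m<n$ and $n-m\le d\le n$, let $\nu$ be a $d$-Ahlfors measure on $\Ob$, and let $X$ be a rearrangement-invariant space satisfying \eqref{E:standing}.
\begin{enumerate}[\rm(i)]
\item The answer to Question~\ref{q:A} is positive if and only if $D_N\to\infty$. This condition is equivalent to $w\notin X'(0,1)$, and also to $Y_X\neq\Lambda_\varphi$.
\item The answer to Question~\ref{q:B} is positive if and only if $\inf_ND_N/N>0$.
\end{enumerate}
Whenever an answer is positive, the space defined by \eqref{E:Y} has the required properties.
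\end{theorem}

\begin{proof}
By duality and \eqref{E:optimal},
\begin{equation*}
\sigma(A)=\Big\|\sum_{j\in A}\frac{\varphi(t_j)}{t_j}\chi_{(0,t_j)}\Big\|_{Y_X'}=\Big\|s^{\frac mn-1}\sum_{j\in A}\pi_j\big(\chi_{(0,s^{d/n})}\big)\Big\|_{X'}.
\end{equation*}
With the convention that $I_i=\emptyset$ for $i<0$, it follows from \eqref{E:char} that
\begin{equation}\label{E:sigma}
\sigma(A)\le\sum_{l\in\mathbb Z}2^{1-|l|}\Big\|w\sum_{j\in A}\chi_{I_{j+l}}\Big\|_{X'}\quad\text{and}\quad\Big\|w\sum_{i\in A}\chi_{I_i}\Big\|_{X'}\le2\sigma(A)+2\sigma(A+1).
\end{equation}
Hence
\begin{equation}\label{E:DDelta}
\tfrac14D_N\le\Delta_N\le6D_N.
\end{equation}
Moreover, $\sup_ND_N=\|w\|_{X'}$ by the Fatou property. The theorem now follows from Proposition~\ref{P:abstract} and \eqref{E:compact}. The inclusions required in the questions are automatically strict because of \eqref{E:decay}.
\end{proof}

Once Question~\ref{q:A} has a positive answer, one may ask how fast the ratio in \eqref{E:decay} can decay. The next proposition gives the exact threshold. The space used in its proof is the one from \cite[Proposition~4.1]{LMP}, with a Lorentz endpoint space as the auxiliary space.

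\begin{proposition}\label{P:psi}
Let $\psi\geq0$ be a nondecreasing concave function on $[0,1]$ that vanishes only at $0$ and satisfies $\lim_{t\to0^+}\psi(t)/\varphi(t)=0$. Set $w_\psi(s)=s^{\frac mn-1}\psi(s^{\frac dn})$. There is a rearrangement-invariant space $Y$ with $\varphi_Y\approx\psi$ into which $W^mX$ is embedded noncompactly if and only if
\begin{equation*}
c=\lim_{\delta\to0^+}\|w_\psi\chi_{(0,\delta)}\|_{X'}\in(0,\infty].
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{E:optimal}, for all $\delta,a\in(0,1)$,
\begin{equation*}
\|w_\psi\chi_{(0,\delta^{n/d})}\|_{X'}\le\|\psi'\chi_{(0,\delta)}\|_{Y_X'}\le\|w_\psi\chi_{(0,a)}\|_{X'}+a^{\frac mn-1}\psi(\delta)\|1\|_{X'}.
\end{equation*}
Hence $\|\psi'\chi_{(0,\delta)}\|_{Y_X'}$ decreases to $c$ as $\delta\to0^+$. If $\varphi_Y\approx\psi$, then
\begin{equation*}
\|g^*\chi_{(0,\delta)}\|_Y\lesssim\int_0^\delta g^*\psi'\le\|g\|_{Y_X}\|\psi'\chi_{(0,\delta)}\|_{Y_X'}.
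\end{equation*}
By \eqref{E:compact}, the Sobolev embedding is therefore compact if $c=0$.

Let $c>0$, and set $c_0=\frac12\min\{c,1\}$. Define $Y$ by $\|h\|_{Y'}=\max\{\|h\|_{Y_X'},\|h\|_{M_{\overline\psi}}\}$. Then $Y\supseteq Y_X$ and $\varphi_Y=\min\{\varphi,\psi\}\approx\psi$. Given $\delta$, take $K$ so large that $h=\min\{\psi',K\}\chi_{(0,\delta)}$ satisfies $\|h\|_{Y_X'}\geq c_0$. Since $\|h\|_{M_{\overline\psi}}\le1$, we have $c_0\|h\|_{Y'}\le\|h\|_{Y_X'}$. Choose $g$ with $\|g\|_{Y_X}\le1$ and $\int_0^1g^*h\geq\frac12\|h\|_{Y_X'}$. By H\"older's inequality, $\|g^*\chi_{(0,\delta)}\|_Y\geq c_0/2$. Thus $Y_X\hookrightarrow Y$ is not almost compact, and \eqref{E:compact} applies again.
\end{proof}

For example, let $X=L^p$ with $1<p<\frac nm$, and let $\beta>0$. A noncompact target with $\varphi_Y\approx\varphi\ell^{-\beta}$ exists if and only if $\beta\le1-\frac1p$.

We turn to concrete classes of spaces. For $r\in[1,\infty]$, let $Z_r$ be the rearrangement-invariant space with the norm
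\begin{equation*}
\|g\|_{Z_r}=\big\|(\pi_j(g))_{j\geq0}\big\|_{\ell^r}.
\end{equation*}
Thus $Z_1=\Lambda_\varphi$ and $Z_\infty=M_\varphi$. Since $Hf=\int_0^1f(s)s^{\frac mn-1}\chi_{(0,s^{d/n})}\,\d s$, it follows from \eqref{E:char} that, for every $f\geq0$ vanishing outside $I_i$,
\begin{equation}\label{E:block}
\pi_j(Hf)\le2^{1-|i-j|}\int_0^1fw\qquad\text{and}\qquad\int_0^1fw\le2(\pi_i+\pi_{i+1})(Hf).
\end{equation}

\begin{theorem}\label{T:examples}
\begin{enumerate}[\rm(i)]
\item Let $X=L^{p,q;\alpha}$, where $q\in[1,\infty]$ and one of the three conditions in \eqref{E:Zr} holds. Then, for every $r\in[1,\infty]$,
\begin{equation}\label{E:Zr}
Z_r=\begin{cases}
L^{\frac{dp}{n-mp},r;\alpha}&\text{if $1<p<\frac nm$},\\
L^{\infty,r;\alpha-1+\frac1q-\frac1r}&\text{if $p=\frac nm$ and $\alpha<1-\frac1q$},\\
L^{\infty,r;-\frac1r,-1+\frac1q-\frac1r}&\text{if $p=\frac nm$, $\alpha=1-\frac1q$ and $q>1$}.
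\end{cases}
\end{equation}
Moreover, $Y_X=Z_q$ and $D_N\approx N^{1-\frac1q}$. Hence Question~\ref{q:A} has a positive answer exactly when $q>1$, and Question~\ref{q:B} exactly when $q=\infty$.
\item Let $X$ be an Orlicz space satisfying \eqref{E:standing}. Then $D_N\lesssim N^{1-\frac mn}$, and the answer to Question~\ref{q:B} is negative.
\item Let $X$ satisfy \eqref{E:standing} and $Y_X=M_\varphi$. Then the answer to Question~\ref{q:B} is positive.
\end{enumerate}
\end{theorem}

\begin{proof}
We first note that $Y_X=Z_q$ always implies $\Delta_N\approx N^{1-\frac1q}$. The upper bound is H\"older's inequality. For the lower one, take $g=\sum_{i<N}\chi_{(0,t_i)}/\varphi(t_i)$. Then $\pi_j(g)\geq1$ for $j<N$, while $\|g\|_{Z_q}\le6N^{\frac1q}$ by \eqref{E:char}. In view of \eqref{E:DDelta}, the case $q=\infty$ proves (iii).

In the situation of (i), $Y_X$ is the right-hand side of \eqref{E:Zr} with $r=q$ by \cite[Theorem~5.1]{CM}. It therefore remains to prove \eqref{E:Zr}. In the three cases, $\varphi(t)$ is equivalent to $t^{\frac{n-mp}{dp}}\ell(t)^\alpha$, $\ell(t)^{\alpha-1+\frac1q}$ and $\ell\ell(t)^{-1+\frac1q}$, respectively, and $\frac{n-mp}{dp}<1$. This settles the case $r=\infty$. It also shows that $t^{-\theta}\overline\varphi(t)$ is equivalent to a nondecreasing function for some $\theta>0$. Hence, if the second inequality in \eqref{E:tj} is an equality, then $t_{j+1}\approx t_j$. It follows that $\varphi(t_{j+1})\approx\varphi(t_j)$ for all $j$. For $r<\infty$, we thus have $\pi_j(g)^r\lesssim\int_{J_j}(g^{**})^r\,\d(\varphi^r)\lesssim\pi_{j+1}(g)^r$, and so
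\begin{equation*}
\|g\|_{Z_r}^r\approx\int_0^1(g^{**})^r\,\d(\varphi^r)=\int_0^\infty\varphi(\mu_{g^{**}}(\lambda))^r\,\d(\lambda^r).
\end{equation*}
In the last integral, $\varphi^r$ may be replaced by any equivalent function. We replace it by the primitive of the weight that defines the space in \eqref{E:Zr}, and then pass from $g^{**}$ to $g^*$. This proves \eqref{E:Zr}.

As for (ii), let $X=L^\Phi$ carry the Luxemburg norm, and let $f\geq0$ satisfy $\int_0^1\Phi(f)\le1$. Set $\theta_i=\max\{\int_{I_i}\Phi(f),t_i^{n/d}\}$. Then $\theta_i\le1$ and $\sum_i\theta_i\le3$. The function $F_i(s)=(f\chi_{I_i})(\theta_is)$ satisfies $\int_0^1\Phi(F_i)\le1$. Since $I_i\subseteq(0,\theta_i]$, a change of variables gives $H(f\chi_{I_i})\le\theta_i^{m/n}HF_i$. By \eqref{E:block} and \eqref{E:H}, $\int_{I_i}fw\le4\theta_i^{m/n}$. By H\"older's inequality, the sum of any $N$ of these integrals is at most $12N^{1-\frac mn}$.
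\end{proof}

\begin{remark}
Part (iii) needs no regularity of $\varphi$, in contrast with \cite[Theorem~3.5]{LMP}. Moreover, positive answers to Question~\ref{q:B} are not confined to spaces of weak type. Let $1<p<\frac nm$ and
\begin{equation*}
\|f\|_X=\Big(\sum_{k=0}^\infty\ \max_{k^2\le l<(k+1)^2}\big(2^{-\frac lp}f^{**}(2^{-l})\big)^2\Big)^{\frac12}.
\end{equation*}
This norm is absolutely continuous by the dominated convergence theorem. Since $L^{p,2}\subseteq X\subseteq L^{p,\infty}$, we have $w(s)\approx s^{\frac1p-1}$. The functions $f_k(s)=s^{-\frac1p}\chi_{(2^{-(k+1)^2},2^{-k^2})}(s)$ are bounded in $X$, because the numbers $2^{-l/p}f_k^{**}(2^{-l})$ are bounded on the $k$-th block of indices and decay geometrically away from it. The function $f_k$ vanishes outside at most $k+2$ of the intervals $I_i$, and $\int_0^1f_kw\gtrsim k$. Hence $D_N\approx N$.
\end{remark}

\section{On finite strict singularity}\label{S:fss}

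In this section, except in Remark~\ref{R:endpoint}, we assume that $d>n-m$, and we set
\begin{equation*}
\gamma=1-\frac{n-m}d\in\big(0,\tfrac mn\big].
\end{equation*}
For $u\in W^{m,1}(\Omega)$, the function $u^{**}$ is always taken with respect to $\nu$. We shall compare $u^{**}(t)$ with the seminorm
\begin{equation*}
R_t(u)=\int_0^1f_u^*(s)\min\{t^{\gamma-1},s^{\frac mn-1}\}\,\d s,\qquad t\in(0,1].
\end{equation*}
The two terms in the minimum coincide at $s=t^{n/d}$.

Let $\Q_k$ be the family of half-open dyadic subcubes of $Q_0$ with side length $2^{-k}$. Let $P_Q$ be the $L^2(Q)$-orthogonal projection onto the polynomials of degree less than $m$. It extends to $L^1(Q)$, and $\sup_Q|P_Qv|\lesssim|Q|^{-1}\int_Q|v|$. Set
\begin{equation*}
E_ku=\sum_{Q\in\Q_k}\chi_QP_Q(\Ext u),\qquad\text{and}\qquad a_Q=2^{k(n-m)}\int_Qf_u\quad\text{for $Q\in\Q_k$}.
\end{equation*}
The function $E_ku$ is defined at every point of $Q_0$, and $\|\cdot\|_\infty$ denotes the supremum over $Q_0$. If $Q'$ is a child of $Q\in\Q_k$, then $P_{Q'}v-P_Qv=P_{Q'}(v-P_Qv)$ on $Q'$. The Poincar\'e inequality $\int_Q|v-P_Qv|\lesssim2^{-km}\int_Q|\nabla^mv|$ therefore gives the first of the estimates
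\begin{equation}\label{E:diff}
|E_{k+1}u-E_ku|\lesssim a_Q\quad\text{on $Q\in\Q_k$},\qquad\qquad|E_0u|\lesssim a_{Q_0}\quad\text{on $Q_0$}.
\end{equation}
The second one holds because $|\Ext u|\le f_u$.

\begin{lemma}\label{L:approx}
If $u\in W^{m,1}(\Omega)$ and $2^{-kd}\le t\le1$, then $(Tu-E_ku)^{**}(t)\lesssim(2^{kd}t)^{-\gamma}R_t(u)$.
\end{lemma}

\begin{proof}
Since $\nu(Q)\lesssim2^{-ld}$ for $Q\in\Q_l$, and $d-n+m=d\gamma$, every $f\geq0$ satisfies
\begin{equation}\label{E:L1}
\sum_{Q\in\Q_l}\nu(Q)\,2^{l(n-m)}\int_Qf\lesssim2^{-ld\gamma}\int_{Q_0}f.
\end{equation}
By \eqref{E:diff} and \eqref{E:L1}, the operators $E_k$ converge in norm to a bounded operator from $W^{m,1}(\Omega)$ to $L^1(\Ob,\nu)$. If $u\in C^\infty(\Ob)$, then $\Ext u$ is continuous, and so $E_ku\to u$ pointwise on $\Ob$. By density, the limit operator is $T$.

Set $\tau=t^{n/d}$ and $f=(f_u-f_u^*(\tau))_+$, so that $f_u\le f+f_u^*(\tau)$. Since $\int_0^\tau f_u^*\le t^{1-\gamma}R_t(u)$, we have
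\begin{equation*}
\int_{Q_0}f\le t^{1-\gamma}R_t(u)\qquad\text{and}\qquad f_u^*(\tau)\le t^{-\frac md}R_t(u).
\end{equation*}
We insert this splitting into \eqref{E:diff}, and estimate the first part in $L^1(\Ob,\nu)$ by \eqref{E:L1} and the second one uniformly. This gives
\begin{equation*}
(E_{l+1}u-E_lu)^{**}(t)\lesssim\frac{2^{-ld\gamma}}t\int_{Q_0}f+2^{-lm}f_u^*(\tau)\le\big((2^{ld}t)^{-\gamma}+(2^{ld}t)^{-\frac md}\big)R_t(u).
\end{equation*}
As $\gamma\le\frac md$, the assertion follows by summing over $l\geq k$.
\end{proof}

Fix an ordering of the $2^n$ children of each dyadic cube. For distinct $x,y\in Q_0$, consider the smallest dyadic cube containing both, and write $x\prec y$ if its child containing $x$ precedes its child containing $y$. This is a linear order on $Q_0$ in which every dyadic cube is an interval. The next lemma limits how often $E_ku$ can swing between large positive and large negative values along this order.

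\begin{lemma}\label{L:alt}
Let $u\in W^{m,1}(\Omega)$, $k\geq0$ and $v=E_ku$. Let $x_1\prec\dots\prec x_K$ be points of $Q_0$ such that $|v(x_i)|>\frac12\|v\|_\infty$ for all $i$ and the signs of $v(x_i)$ alternate. Then
\begin{equation*}
K\|v\|_\infty\lesssim\int_0^1f_u^*(s)\min\big\{2^{k(n-m)},(K/s)^{1-\frac mn}\big\}\,\d s.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\T$ consist of the cubes from $\Q_0\cup\dots\cup\Q_k$ that contain at least one of the points $x_i$. By \eqref{E:diff}, for every $i$ and every dyadic cube $G\ni x_i$,
\begin{equation}\label{E:tele}
|v(x_i)|\lesssim\sum_{Q\in\T,\ x_i\in Q}a_Q\qquad\text{and}\qquad|v(x_i)-P_Gv(x_i)|\lesssim\sum_{Q\in\T,\ x_i\in Q\subseteq G}a_Q.
\end{equation}
For the second estimate, note that $P_Gv=E_{\min\{k,l\}}u$ on $G$ if $G\in\Q_l$. We claim that
\begin{equation}\label{E:claim}
K\|v\|_\infty\lesssim\sum_{Q\in\T}a_Q.
\end{equation}
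For $K=1$, this follows from \eqref{E:tele}. Let $K\geq2$.

The polynomial $P_Gv$ is bounded on $G$ by a constant multiple of $\|v\|_\infty$. Since all norms on polynomials of degree less than $m$ are equivalent, there is $\kappa\in\N$, depending only on $m$ and $n$, such that $P_Gv$ oscillates by at most $\frac12\|v\|_\infty$ on each dyadic cube lying $\kappa$ generations below $G$. For $i<K$, let $S_i$ be the smallest dyadic cube containing $x_i$ and $x_{i+1}$. Let $G_i$ be its $\kappa$-th ancestor, or $G_i=Q_0$ if there is no such ancestor. Let $\T_i$ consist of the cubes $Q\in\T$ such that $Q\subseteq G_i$ and $Q$ contains $x_i$ or $x_{i+1}$. Then
\begin{equation}\label{E:onestep}
\|v\|_\infty\lesssim\sum_{Q\in\T_i}a_Q.
\end{equation}
If $G_i=Q_0$, this follows from the first estimate in \eqref{E:tele}. Otherwise it follows from the second one, because $|v(x_i)-v(x_{i+1})|>\|v\|_\infty$ whereas $|P_{G_i}v(x_i)-P_{G_i}v(x_{i+1})|\le\frac12\|v\|_\infty$.

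A fixed cube $Q$ belongs to boundedly many of the families $\T_i$. Indeed, since $Q$ is an interval of the order, there are at most two indices $i$ such that $Q$ contains exactly one of $x_i$ and $x_{i+1}$. If $Q\in\T_i$ contains both, then $S_i\subseteq Q\subseteq G_i$, which leaves at most $2^{n(\kappa+1)}$ possibilities for $S_i$. A given cube equals $S_i$ for at most $2^n-1$ indices $i$, because at each of them the sequence of points moves on to a later child of that cube. Summing \eqref{E:onestep} over $i$, we obtain \eqref{E:claim}.

Finally, the union of the cubes in $\T\cap\Q_l$ has measure at most $K2^{-ln}$. Hence
\begin{equation*}
\sum_{Q\in\T}a_Q\le\sum_{l=0}^k2^{l(n-m)}\int_0^{K2^{-ln}}f_u^*=\int_0^1f_u^*(s)\sum_{\substack{0\le l\le k\\2^{ln}<K/s}}2^{l(n-m)}\,\d s,
\end{equation*}
and the inner sum is at most twice its largest term.
\end{proof}

Set $\rho_j(u)=\varphi(t_j)R_{t_j}(u)$. We have
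\begin{equation}\label{E:pirho}
\pi_j(u)\lesssim\rho_j(u)\lesssim\|u\|_{W^mX}.
\end{equation}
For the first inequality, choose $k$ with $2^{-k}\le t_j^{1/d}<2^{1-k}$, and combine Lemma~\ref{L:approx} with the case $K=1$ of Lemma~\ref{L:alt}. For the second one, let $t=t_j$ and $\tau=t^{n/d}$. The weight in the definition of $R_t$ equals $\zeta_t$ on $(\tau,1)$ and $t^{\gamma-1}$ on $(0,\tau)$, and $\zeta_t\geq\frac12t^{\gamma-1}$ on $(\frac\tau2,\tau)$. By \eqref{E:phi}, the norm of the weight in $X'$ is thus at most $5/\varphi(t)$. It remains to use H\"older's inequality and \eqref{E:ext}.

The following proposition is the source of all our upper bounds. Roughly speaking, a subspace of large dimension contains a function that is either large on many scales or far from extremal in the first inequality of \eqref{E:pirho}.

\begin{proposition}\label{P:dimension}
Let $V$ be an $N$-dimensional subspace of $W^mX(\Omega)$ on which $T$ is injective, and let $\Sph$ be its unit sphere. Let $U_j=-U_j$, $j\geq0$, be relatively open sets covering $\Sph$. Then there is $u\in\Sph$ such that
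\begin{equation*}
N\lesssim\sum_{\{j\colon u\in U_j\}}\Big(\frac{\rho_j(u)}{\pi_j(u)}\Big)^{\frac1\gamma},
\end{equation*}
with a constant independent of $N$, $V$ and the sets $U_j$.
\end{proposition}

\begin{proof}
Fix $C_0$ such that $\pi_j\le C_0\rho_j$ and Lemma~\ref{L:approx} holds with the constant $C_0/2$. The functions $\omega_j=(C_0\rho_j/\pi_j)^{1/\gamma}$ are continuous and even on $\Sph$, and $\omega_j\geq1$. We say that an integer $k$ is \emph{adapted} to $(u,j)$ if
\begin{equation*}
\omega_j(u)<2^{kd}t_j<4^d\omega_j(u).
\end{equation*}
There are one or two such integers, and they are positive. If $k$ is adapted to $(u,j)$, then Lemma~\ref{L:approx} gives $(Tu-E_ku)^{**}(t_j)\le\frac12u^{**}(t_j)$, whence
\begin{equation}\label{E:sup}
\|E_ku\|_\infty\geq\tfrac12u^{**}(t_j)>0.
\end{equation}
For $j\geq0$, $k\in\N$ and $x\in Q_0$, set
\begin{equation*}
O_{j,k,x}=\big\{u\in U_j\colon\text{$k$ is adapted to $(u,j)$ and }E_ku(x)>\tfrac12\|E_ku\|_\infty\big\}.
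\end{equation*}
Each of these sets is open and disjoint from its reflection. By \eqref{E:sup}, they cover $\Sph$ together with their reflections. We order the triples $(j,k,x)$ lexicographically, using $\prec$ in the last coordinate. Theorem~\ref{T:fan} provides $u\in\Sph$ and an increasing sequence of $N$ triples $(j_l,k_l,x_l)$ such that $(-1)^lu\in O_{j_l,k_l,x_l}$.

Suppose that exactly $K\geq1$ of these triples begin with a given pair $(j,k)$. Then $u\in U_j$ and $k$ is adapted to $(u,j)$. The $K$ triples are consecutive, and so their last coordinates satisfy the assumptions of Lemma~\ref{L:alt}. Write $\omega=\omega_j(u)$. Since $2^{k(n-m)}\lesssim(\omega/t_j)^{1-\gamma}$ and $K^{1-\frac mn}\le K^{1-\gamma}$, that lemma and \eqref{E:sup} give
\begin{equation*}
Ku^{**}(t_j)\lesssim\max\{\omega,K\}^{1-\gamma}R_{t_j}(u)\approx\max\{\omega,K\}^{1-\gamma}\omega^\gamma u^{**}(t_j).
\end{equation*}
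Hence $K\lesssim\omega_j(u)$. At most two values of $k$ occur with each $j$, and the assertion follows by summation.
\end{proof}

The lower bounds will come from radial functions concentrated at the point $x_0$ from the definition of a $d$-Ahlfors measure. We fix $\eta\in C_c^\infty(B(0,2))$ such that $0\le\eta\le1$ and $\eta=1$ on $B(0,1)$.

\begin{lemma}\label{L:lower}
There is $L_0\in\N$ with the following property. Let $A$ be a finite set of indices with mutual distances at least $L_0$. For $i\in A$, let $f_i\in X(0,1)$ be nonnegative, vanish outside $I_i$, and satisfy $\int_0^1f_iw=1$. Then there are smooth functions $u_i$, $i\in A$, such that, for all $c\in\R^A$ and $r\in[1,\infty]$,
\begin{equation*}
\Big\|\sum_{i\in A}c_iu_i\Big\|_{W^mX}\lesssim\Big\|\sum_{i\in A}c_if_i\Big\|_X\qquad\text{and}\qquad\Big\|\sum_{i\in A}c_iu_i\Big\|_{Z_r}\gtrsim\|c\|_{\ell^r}.
\end{equation*}
\end{lemma}

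\begin{proof}
Set $\eta_s(x)=\eta(s^{-\frac1n}(x-x_0))$ and $Sf=\int_0^1f(s)s^{\frac mn-1}\eta_s\,\d s$. The functions $u_i=Sf_i$ are smooth. For $0\le k\le m$, we have
\begin{equation*}
s^{\frac mn-1}\|\nabla^k\eta_s\|_{L^1(\Omega)}\lesssim1\qquad\text{and}\qquad\int_0^1s^{\frac mn-1}|\nabla^k\eta_s(x)|\,\d s\lesssim1.
\end{equation*}
When $k=m$, the latter holds because $\nabla^m\eta_s(x)=0$ unless $s\le|x-x_0|^n\le2^ns$. Thus $f\mapsto\nabla^kSf$ is bounded from $L^1$ to $L^1$ and from $L^\infty$ to $L^\infty$, and the first estimate follows by interpolation.

Let $\xi_j(u)$ be $\varphi(t_j)$ times the $\nu$-average of $u$ over $B(x_0,t_j^{1/d})$. Since $\nu(B(x_0,a))\approx a^d$ for $a\le2$, we have $|\xi_j(u)|\lesssim\pi_j(u)$ and $\xi_j(\eta_s)\approx\pi_j(\chi_{(0,s^{d/n})})$. Hence $\xi_j(u_i)\approx\pi_j(Hf_i)$. By \eqref{E:block}, the matrix $\Xi$ with the entries $\Xi_{ji}=(\xi_j+\xi_{j+1})(u_i)$, $i,j\in A$, satisfies $\Xi_{ii}\gtrsim1$ and $0\le\Xi_{ji}\lesssim2^{-|i-j|}$. The row and column sums of its off-diagonal part are $\lesssim2^{-L_0}$, and hence so is the norm of that part on $\ell^r$. If $L_0$ is large enough, then $\|c\|_{\ell^r}\lesssim\|\Xi c\|_{\ell^r}\lesssim\|\sum_ic_iu_i\|_{Z_r}$.
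\end{proof}

We can now identify the operator-theoretic meaning of Question~\ref{q:B}.

\begin{theorem}\label{T:fss}
In the setting of Theorem~\ref{T:main}, assume that $d>n-m$. Then
\begin{equation}\label{E:upper}
b_N\big(W^mX(\Omega)\hookrightarrow M_\varphi(\Ob,\nu)\big)\lesssim\frac{D_L}L+\Big(\frac LN\Big)^\gamma\qquad\text{for all $L,N\in\N$},
\end{equation}
and the following statements are equivalent.
\begin{enumerate}[\rm(a)]
\item The answer to Question~\ref{q:B} is positive.
\item For every $N$, there are $u_1,\dots,u_N\in W^mX(\Omega)$ such that
\begin{equation*}
\Big\|\sum_{i=1}^Nc_iu_i\Big\|_{W^mX}\approx\Big\|\sum_{i=1}^Nc_iu_i\Big\|_{M_\varphi}\approx\max_i|c_i|\qquad\text{for all $c\in\R^N$},
\end{equation*}
with constants independent of $N$.
\item The embedding $W^mX(\Omega)\hookrightarrow M_\varphi(\Ob,\nu)$ is not finitely strictly singular.
\end{enumerate}
\end{theorem}

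\begin{proof}
Let $0<\varepsilon<b_N$. There is an $N$-dimensional subspace on whose unit sphere $\Sph$ we have $\|u\|_{M_\varphi}>\varepsilon$. By Lemma~\ref{L:disc}, the sets $U_j=\{u\in\Sph\colon\pi_j(u)>\varepsilon/2\}$ cover $\Sph$. Let $u$ be given by Proposition~\ref{P:dimension}. If $u$ belongs to at least $L$ of the sets $U_j$, then $L\varepsilon/2\le\Delta_L\|u\|_{Y_X}\lesssim D_L$. Otherwise, $N\lesssim L\varepsilon^{-1/\gamma}$ by \eqref{E:pirho}. This proves \eqref{E:upper}.

By \eqref{E:upper} and Theorem~\ref{T:main}, (c) implies (a). Clearly, (b) implies (c). Assume (a), so that $D_N>\theta N$ for some $\theta>0$ and all $N$. Given $N$, there are $f\geq0$ with $\|f\|_X\le1$ and at most $N$ indices $i$ for which the numbers $\int_{I_i}fw$ add up to more than $\theta N$. None of these numbers exceeds $D_1\le4$, and so at least $\theta N/8$ of them exceed $\theta/2$. From the corresponding indices, we select a set $A$ with mutual distances at least $L_0$ and $\#A\geq\theta N/(8L_0)$. The functions $f_i=f\chi_{I_i}/\int_{I_i}fw$, $i\in A$, satisfy $\|\sum_ic_if_i\|_X\le\frac2\theta\max_i|c_i|$. Since $N$ is arbitrary, (b) follows from Lemma~\ref{L:lower} with $r=\infty$ and the boundedness of the embedding.
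\end{proof}

In particular, by Theorem~\ref{T:examples}(ii), the embedding $W^mX\hookrightarrow M_\varphi$ is finitely strictly singular for every Orlicz space $X$ satisfying \eqref{E:standing}.

\begin{remark}\label{R:endpoint}
The implication from (c) to (a) fails for $d=n-m$. Let $m=1$, let $\Omega$ be a cube, $\nu$ the normalized surface measure on $\partial\Omega$, and $X=L\log L$. Then $X'=\exp L$, and \eqref{E:phi} gives $\varphi(t)\approx t\ell(t)$. Thus $w\approx\ell\in X'$, and both questions have negative answers. On the other hand, fix distinct points $y_1,\dots,y_N$ inside a face of $\Omega$, and set $u(x)=\sum_ic_i\eta((x-y_i)/h)$. For small $h$, the trace of $u$ vanishes outside a set of measure at most $CNh^{n-1}$, and so
\begin{equation*}
\|u\|_{M_\varphi}\gtrsim h^{n-1}\ell(CNh^{n-1})\|c\|_{\ell^1},\qquad\text{whereas}\qquad\|u\|_{W^1X}\lesssim h^{n-1}\ell(h)\|c\|_{\ell^1}.
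\end{equation*}
Letting $h\to0^+$, we see that $b_N\gtrsim1$.
\end{remark}

Our last theorem shows that, with a more careful choice of the sets $U_j$, Proposition~\ref{P:dimension} gives the exact order of Bernstein numbers. It contains \eqref{E:lorentz} and \eqref{E:trudinger} as special cases. The latter corresponds to $p=q=\frac nm$, $\alpha=0$ and $r=\infty$.

\begin{theorem}\label{T:bernstein}
Let $\nu$ be the normalized Lebesgue measure on $\Omega$, so that $d=n$. Let $1\le q<r\le\infty$, and let $X=L^{p,q;\alpha}$ and $Z_r$ be as in \eqref{E:Zr}. Then
\begin{equation*}
b_N\big(W^mL^{p,q;\alpha}(\Omega)\hookrightarrow Z_r(\Omega)\big)\approx N^{-\beta},\qquad\text{where}\quad\beta=\min\Big\{\frac mn,\frac1q-\frac1r\Big\}.
\end{equation*}
\end{theorem}

\begin{proof}
Here $\gamma=\frac mn$ and $R_t(u)=t^{\frac mn-1}\int_0^tf_u^*+H(f_u^*)(t)$. Since
\begin{equation*}
H(f_u^{**})(t)\geq\int_t^1s^{\frac mn-2}\,\d s\int_0^tf_u^*\geq(t^{\frac mn-1}-1)\int_0^tf_u^*,
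\end{equation*}
we have $R_t(u)\le g(t)$ for the nonincreasing function $g=2H(f_u^{**})+\int_0^1f_u^*$. Hence $\rho_j(u)\le\pi_j(g)$. Using $Z_q=Y_X$, \eqref{E:H}, the fact that $p>1$, and \eqref{E:ext}, we obtain
\begin{equation}\label{E:lq}
\big\|(\rho_j(u))_{j\geq0}\big\|_{\ell^q}\lesssim\|g\|_{Y_X}\lesssim\|f_u^{**}\|_X\lesssim\|u\|_{W^mX}.
\end{equation}

Let $\Sph$ be the unit sphere of an $N$-dimensional subspace of $W^mX(\Omega)$. For $\Theta>0$, set
\begin{equation*}
U_j=\big\{u\in\Sph\colon\pi_j(u)>\Theta N^{-\beta}\rho_j(u)^{1-q\beta}\big\}.
\end{equation*}
These sets are open and symmetric. Since $\rho_j/\pi_j\gtrsim1$ and $\beta\le\gamma$, every $u\in U_j$ satisfies
\begin{equation*}
\Big(\frac{\rho_j(u)}{\pi_j(u)}\Big)^{\frac1\gamma}\lesssim\Big(\frac{\rho_j(u)}{\pi_j(u)}\Big)^{\frac1\beta}\le\Theta^{-\frac1\beta}N\rho_j(u)^q.
\end{equation*}
If the sets $U_j$ cover $\Sph$, then Proposition~\ref{P:dimension} and \eqref{E:lq} give $N\lesssim\Theta^{-1/\beta}N$. We fix $\Theta$, independently of $N$ and of the subspace, so large that this is impossible. Then some $u\in\Sph$ belongs to none of the sets $U_j$. As $1-q\beta\geq\frac qr$ and $\rho_j(u)\lesssim1$, this function satisfies $\pi_j(u)\lesssim N^{-\beta}\rho_j(u)^{q/r}$ for all $j$. By \eqref{E:lq}, $\|u\|_{Z_r}\lesssim N^{-\beta}$. This proves the upper bound.

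The two lower bounds correspond to spreading a function in space and across scales. First, choose $N$ disjoint balls $B(y_i,2h)\subseteq\Omega$ with $h\approx N^{-1/n}$, and let $u(x)=\sum_ic_i\eta((x-y_i)/h)$. Then $|\nabla^ku|\lesssim h^{-m}\sum_i|c_i|\chi_{B(y_i,2h)}$ for $k\le m$, and $|u|\geq\sum_i|c_i|\chi_{B(y_i,h)}$. Since dilations are bounded on $X$ and $Z_r\hookrightarrow X$ by \eqref{E:Zr}, we get $\|u\|_{W^mX}\lesssim h^{-m}\|u\|_{Z_r}$. Hence $b_N\gtrsim N^{-m/n}$.

It remains to show that $b_N\gtrsim N^{\frac1r-\frac1q}$; for $p<\frac nm$ and $\alpha=0$, this bound is due to \cite{CLY}. We apply the first inequality in \eqref{E:sigma} to $A=\{j\}$ and let $j\to\infty$. Since $\|w\chi_{I_i}\|_{X'}\le4$ for all $i$, we find that $\limsup_i\|w\chi_{I_i}\|_{X'}\geq\frac16$. Thus, for infinitely many $i$, there is a simple function $f_i\geq0$ vanishing outside $I_i$ such that $\int_0^1f_iw=1$ and $\|f_i\|_X\le7$. We choose inductively a set $A$ of $N$ such indices, with mutual distances at least $L_0$, so that $|I_{i'}|$ is at most half of the least positive value of $\mu_{f_i}$ whenever $i,i'\in A$ and $i<i'$. Then the distribution function of $f=\sum_{i\in A}c_if_i$ satisfies $\mu_f=\sum_i\mu_{c_if_i}\le2\max_i\mu_{c_if_i}$. Consequently,
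\begin{equation*}
\|f\|_X^q\approx\int_0^\infty\varphi_X(\mu_f(\lambda))^q\,\d(\lambda^q)\lesssim\sum_{i\in A}\int_0^\infty\varphi_X(\mu_{c_if_i}(\lambda))^q\,\d(\lambda^q)\lesssim\|c\|_{\ell^q}^q.
\end{equation*}
Since $\|c\|_{\ell^q}\le N^{\frac1q-\frac1r}\|c\|_{\ell^r}$, Lemma~\ref{L:lower} completes the proof.
\end{proof}

\end{document}
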